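\documentclass[11pt]{amsart}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[ENTROPY FROM THE REAL PART]{ENTROPY FROM THE REAL PART: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forn\ae ss and Peters showed that the real parts of the orbits of a non-exceptional complex polynomial of degree $d$ carry a unique measure of maximal entropy, $\log d$. We give a short and elementary proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An experiment seldom records the full state of a system. More often a single quantity is measured at regular times, and one would like to know how much of the dynamics survives in these measurements. For a typical diffeomorphism nothing is lost \cite{Takens}.

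\begin{theorem}[Takens]
For a generic choice of a $\mathcal C^2$ diffeomorphism $\phi$ of a compact $m$-dimensional manifold and a real $\mathcal C^2$ function $y$, the functions $y, y\circ\phi,\dots,y\circ\phi^{2m}$ embed the manifold in $\mathbb R^{2m+1}$.
\end{theorem}

Forn\ae ss and Peters \cite{FP} took up this question for a complex polynomial $P(z)=a_dz^d+\dots+a_0$ of degree $d\geq 2$, with measurements $x_n(z)=\re P^n(z)$. Here information is lost: if $P$ has real coefficients, for instance, then $z$ and $\bar z$ cannot be told apart. They observed that finitely many measurements already contain all the information there is.

\begin{lemma}\label{finite}
There is an $N$ such that the numbers $x_0(z),\dots,x_N(z)$ determine $x_n(z)$ for every $n\geq0$.
\end{lemma}

Fix such an $N$, and put $\Phi=(x_0,\dots,x_N)$ and $S=\Phi(\mathbb C)\subset\mathbb R^{N+1}$. By the lemma, the equation $Q\circ\Phi=\Phi\circ P$ defines a map $Q:S\to S$. We set $\Phi(\infty)=Q(\infty)=\infty$, so that $\Phi$ maps the Riemann sphere $\mathbb P^1$ onto the subset $\overline S=S\cup\{\infty\}$ of the sphere $\mathbb R^{N+1}\cup\{\infty\}$.

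As in \cite{FP}, the starting point is the following classical theorem \cite{Brolin,Lyubich,Mane}. It is the only result from complex dynamics that we use.

\begin{theorem}[Brolin, Lyubich, Ma\~n\'e]\label{BLM}
The map $P$ has an invariant ergodic probability measure $\mu$ of entropy $\log d$, whose support is the Julia set. All other invariant probability measures on $\mathbb P^1$ have smaller entropy.
\end{theorem}

Let $\nu=\Phi_*\mu$. The polynomial $P$ is called \emph{non-exceptional} if $\re(a_di^d)\neq0$. Our purpose is to give a short proof of the main theorem of \cite{FP}.

\begin{theorem}[Forn\ae ss, Peters]\label{main}
If $P$ is non-exceptional, then $\nu$ is invariant and ergodic for $Q$, and $h_\nu(Q)=h_{\mathrm{top}}(Q)=\log d$. All other invariant probability measures on $\overline S$ have smaller entropy.
\end{theorem}

The proof in \cite{FP} includes a study of the geometry of the points identified by $\Phi$, a coding argument for the topological entropy, and an estimate for the measure of dynamical balls along orbits that rarely approach a critical point. Boc Thaler \cite{BT} adapted this estimate to exceptional polynomials. Boc Thaler and Kuzman \cite{BTK} combined it with subanalytic geometry to obtain an analogue for rational maps.

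The proof below needs none of these steps. A fiber of $\Phi$ has at most $d$ points, so passing from $P$ to $Q$ costs at most $\log d$ in entropy. Passing from $P^n$ to $Q^n$ also costs at most $\log d$, because the map $\Phi$ is the same. Since entropy grows linearly in $n$, the cost is zero.

The ideas involved have a history. That finite-to-one factor maps preserve entropy is well known. It is usually deduced from the Abramov--Rokhlin formula \cite{AR}, or from Bowen's inequality \cite{Bowen} and the relative variational principle of Ledrappier and Walters \cite{LW}. We use none of these results and prove what is needed directly. Removing an additive error by passing to iterates is a familiar device, found for example in Misiurewicz's proof of the variational principle \cite[\S 8.2]{Walters}. From \cite{FP} we keep the proof of Lemma \ref{finite}, the counting of points on vertical lines, and the plan of proving uniqueness by lifting measures with Krylov--Bogolyubov averages. Related lifting results can be found in \cite[Proposition 13.2]{Sarig} and \cite{Ciesla}.

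Section 2 contains the proof of Lemma \ref{finite} and of the continuity of $Q$. In Section 3 we list the points of each fiber of $\Phi$. This list is used in Section 4 to compare entropies and to lift measures, and Theorem \ref{main} follows in Section 5. Section 6 is a supplement, in which the same argument gives Boc Thaler's extension.

\section{Preliminary results}

\begin{proof}[Proof of Lemma \ref{finite}]
The differences $x_n(z)-x_n(w)$ are polynomials in four real variables. By Hilbert's basis theorem, the ideal they generate is generated by those with $n\leq N$, for some $N$. Where these vanish, all of them vanish.
\end{proof}

Expanding in powers of $y$, we have
\begin{equation}\label{expansion}
x_1(x+iy)=\re(a_di^d)\,y^d+c_{d-1}(x)y^{d-1}+\dots+c_0(x),
\end{equation}
where the $c_j$ are real polynomials. In particular, for non-exceptional $P$ the value of $x_1$ is not determined by $x_0$, so $N\geq1$.

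\begin{lemma}\label{continuous}
If $P$ is non-exceptional, then $\overline S$ is compact, and $\Phi$ and $Q$ are continuous.
\end{lemma}

\begin{proof}
By \eqref{expansion}, a bound on $x$ and $x_1$ gives a bound on $y$. Thus $\Phi(z)\to\infty$ as $z\to\infty$, so $\Phi$ is continuous on $\mathbb P^1$ and its image $\overline S$ is compact. If $C\subset\overline S$ is closed, then $Q^{-1}(C)=\Phi\big((\Phi\circ P)^{-1}(C)\big)$ is compact. Hence $Q$ is continuous.
\end{proof}

\section{Mirrored Orbits}

In the language of \cite{FP}, distinct points in the same fiber of $\Phi$ \emph{mirror} each other. We only need to count such points and to list them measurably.

\begin{lemma}\label{count}
If $P$ is non-exceptional, then each fiber of $\Phi$ has at most $d$ points.
\end{lemma}

\begin{proof}
The fiber over $\infty$ is one point. On any other fiber $x$ and $x_1$ are constant, and then \eqref{expansion} is an equation of degree $d$ for $y$.
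\end{proof}

\begin{lemma}\label{list}
Let $Y\subset\overline S$ be a Borel set over which each fiber has at most $M$ points. Then there are Borel maps $s_1,\dots,s_M:Y\to\mathbb P^1$ with
\begin{equation}\label{sections}
\Phi^{-1}(p)=\{s_1(p),\dots,s_M(p)\}\qquad\text{for all } p\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Put $s_j(\infty)=\infty$. For $p\neq\infty$ the fiber lies on a vertical line. Let $s_j(p)$ be its $j$-th point from below, or its lowest point if it has fewer than $j$ points.

The real part of $s_j(p)$ is the first coordinate of $p$. For $t\leq\infty$, let $E_{j,t}$ be the set of $p\in S$ whose fiber has at least $j$ points with imaginary part less than $t$. It is a continuous image of the $\sigma$-compact set
$$
\{(x,y_1,\dots,y_j): y_1<\dots<y_j<t,\ \ \Phi(x+iy_1)=\dots=\Phi(x+iy_j)\},
$$
and is therefore Borel. On $Y\cap E_{j,\infty}$ we have $\im s_j(p)<t$ exactly when $p\in E_{j,t}$, and elsewhere $s_j=s_1$. Since $E_{1,\infty}=S$, all the $s_j$ are Borel.
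\end{proof}

\section{Metric Entropy}

Let $F:X\to X$ preserve a probability measure $\lambda$. For a finite measurable partition $\alpha$, write $H_\lambda(\alpha)=-\sum_{A\in\alpha}\lambda(A)\log\lambda(A)$ and $\alpha^k=\alpha\vee F^{-1}\alpha\vee\dots\vee F^{-(k-1)}\alpha$. The metric entropy is defined by
$$
h_\lambda(F,\alpha)=\lim_{k\to\infty}\frac1k H_\lambda(\alpha^k),\qquad h_\lambda(F)=\sup_\alpha h_\lambda(F,\alpha).
$$
We use two basic properties, see \cite[Chapter 4]{Walters}.
\begin{enumerate}
\item[(i)] Cutting each element of a partition into at most $r$ pieces increases $H_\lambda$ by an amount between $0$ and $\log r$.
\item[(ii)] $h_\lambda(F^n)=n\,h_\lambda(F)$ for $n\geq1$.
\end{enumerate}

In the next two lemmas $F:X\to X$, $G:Y\to Y$ and $\Phi:X\to Y$ are measurable maps with $G\circ\Phi=\Phi\circ F$, and $s_1,\dots,s_M:Y\to X$ are measurable maps satisfying \eqref{sections}.

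\begin{lemma}\label{entropy}
Let $\lambda$ be an $F$-invariant probability measure. Then $\sigma=\Phi_*\lambda$ is $G$-invariant, it is ergodic if $\lambda$ is, and $h_\sigma(G)=h_\lambda(F)$.
\end{lemma}

\begin{proof}
The identity $\Phi^{-1}(G^{-1}E)=F^{-1}(\Phi^{-1}E)$ gives invariance and ergodicity. It also gives $h_\sigma(G,\beta)=h_\lambda(F,\Phi^{-1}\beta)$ for each finite partition $\beta$ of $Y$. Hence $h_\sigma(G)\leq h_\lambda(F)$.

Conversely, given a finite partition $\alpha$ of $X$, put
$$
\beta=s_1^{-1}\alpha\vee\dots\vee s_M^{-1}\alpha,\qquad \gamma=\Phi^{-1}\beta.
$$
For $B\in\beta$, each $s_j(B)$ lies in a single element of $\alpha$. So $\Phi^{-1}(B)=\bigcup_j s_j(B)$ meets at most $M$ elements of $\alpha$. Consequently each element of $\gamma^k$ meets at most $M^k$ elements of $\alpha^k$, and by (i)
$$
H_\lambda(\alpha^k)\leq H_\lambda(\alpha^k\vee\gamma^k)\leq H_\lambda(\gamma^k)+k\log M.
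$$
It follows that $h_\lambda(F,\alpha)\leq h_\sigma(G,\beta)+\log M$. As $\alpha$ was arbitrary,
$$
h_\lambda(F)\leq h_\sigma(G)+\log M.
$$
The maps $F^n$ and $G^n$ satisfy our hypotheses with the same $\Phi$ and the same $M$. Applying the last inequality to them and using (ii), we get
$$
n\,h_\lambda(F)\leq n\,h_\sigma(G)+\log M.
$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lift}
Every $G$-invariant probability measure $\sigma$ equals $\Phi_*\lambda$ for some $F$-invariant probability measure $\lambda$.
\end{lemma}

\begin{proof}
Put $\lambda_n=\frac1n\sum_{k=0}^{n-1}(F^k\circ s_1)_*\sigma$. Since $\Phi\circ F^k\circ s_1=G^k$, we have $\Phi_*\lambda_n=\sigma$. By \eqref{sections}, a measurable set $E\subset X$ is contained in $\bigcup_j\Phi^{-1}(s_j^{-1}E)$, so
$$
\lambda_n(E)\leq\sum_{j=1}^M\sigma(s_j^{-1}E)=:m(E).
$$
Thus the $\lambda_n$ have densities between $0$ and $1$ with respect to the finite measure $m$. A subsequence of these densities converges weakly in $L^2(m)$, and the limit is the density of a measure $\lambda$. Along this subsequence $\lambda_n(E)\to\lambda(E)$ for every measurable $E$. Therefore $\Phi_*\lambda=\sigma$, and $\lambda$ is invariant because $|\lambda_n(F^{-1}E)-\lambda_n(E)|\leq1/n$.
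\end{proof}

\section{Proof of Theorem \ref{main}}

We recall the statement.

\medskip

\noindent{\bf Theorem \ref{main}.} \emph{If $P$ is non-exceptional, then $\nu$ is invariant and ergodic for $Q$, and $h_\nu(Q)=h_{\mathrm{top}}(Q)=\log d$. All other invariant probability measures on $\overline S$ have smaller entropy.}

\begin{proof}
By Lemmas \ref{continuous}, \ref{count} and \ref{list}, Section 4 applies to $P:\mathbb P^1\to\mathbb P^1$ and $Q:\overline S\to\overline S$, with $M=d$. Lemma \ref{entropy} shows that $\nu$ is invariant and ergodic, and that $h_\nu(Q)=h_\mu(P)=\log d$.

Let $\sigma\neq\nu$ be another invariant probability measure. By Lemma \ref{lift} we can write $\sigma=\Phi_*\lambda$ with $\lambda$ invariant, and clearly $\lambda\neq\mu$. Lemma \ref{entropy} and Theorem \ref{BLM} give
$$
h_\sigma(Q)=h_\lambda(P)<\log d.
$$

Finally, the topological entropy of a continuous self-map of a compact metric space is the supremum of the entropies of its invariant probability measures. This is the variational principle \cite[Theorem 8.6]{Walters}, and it gives $h_{\mathrm{top}}(Q)=\log d$.
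\end{proof}

In \cite{FP} the entropy of an ergodic measure is defined as the almost sure decay rate of the measure of dynamical balls. For continuous self-maps of compact metric spaces and ergodic measures of finite entropy, this agrees with the usual definition in Section 4, by the theorem of Brin and Katok \cite{BK}. So Theorem \ref{main} holds with either definition.

\section{Exceptional Polynomials}

For exceptional $P$ the set $\overline S$ need not be compact. Since Section 4 uses no topology, this causes no difficulty, and we recover the following result of \cite{BT}.

\begin{theorem}[Boc Thaler]
Let $P$ be any polynomial of degree $d\geq2$ whose Julia set does not lie in an invariant vertical line. Then $\nu$ is invariant and ergodic with entropy $\log d$, and all other invariant probability measures on $\overline S$ have smaller entropy.
\end{theorem}

\begin{proof}
We may assume that $\re(a_di^d)=0$. Then $b=a_di^{d-1}$ is real and nonzero, and in \eqref{expansion} we have
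$$
c_{d-1}(x)=d\,b\,x+\re(a_{d-1}i^{d-1}).
$$
This vanishes on a single vertical line $L$, so $x_1$ is nonconstant on every other vertical line. A fiber on a line where $x_1$ is nonconstant has at most $d$ points.

Suppose first that $P(L)\not\subset L$. If $x_1$ is constant on $L$, then $P$ sends each fiber in $L$ into a fiber on another line. So in any case all fibers have at most $d^2$ points. Lemma \ref{list} applies, the map $Q=\Phi\circ P\circ s_1$ is Borel, and we conclude as in Section 5 with $M=d^2$.

Now suppose that $P(L)\subset L$. Then $L$ is the fiber over a fixed point $q$ of $Q$, and all other fibers have at most $d$ points. As before, $Q$ is Borel. Let $Y\subset\overline S$ consist of the points whose orbits avoid $q$. An invariant probability measure gives $Q^{-n}(q)$ the same mass as its subset $\{q\}$, and is therefore carried by $Y\cup\{q\}$.

Since $L\subset P^{-1}(L)$ and $\mu$ is ergodic, $\mu(L)$ is $0$ or $1$. The support of $\mu$ does not lie in $L$, so $\mu(L)=0$ and $\nu(Y)=1$. The argument of Section 5, applied to $\Phi^{-1}(Y)$ and $Y$, shows that $\nu$ is ergodic with entropy $\log d$, and that all other invariant probability measures on $Y$ have smaller entropy. Any remaining invariant probability measure is of the form $t\delta_q+(1-t)\sigma$, with $t>0$ and $\sigma$ an invariant probability measure on $Y$. As entropy is affine, it has entropy $(1-t)h_\sigma(Q)<\log d$.
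\end{proof}

\end{document}
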